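\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}
\title[Gelfand-Shilov spaces with fixed constants]{An exact non-triviality criterion for Gelfand-Shilov spaces with fixed constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_p$ be a logarithmically convex sequence with $p!\leq Ch^pN_p$, let $\nu$ be the counting function of the numbers $\frac2\pi\sum_{j\leq p}N_{j-1}/N_j$, and let $\omega\geq0$ be any non-decreasing function. We prove that there is a function $\varphi\not\equiv0$ with $|\varphi^{(p)}(x)|\leq N_pe^{-\omega(|x|)}$ for all $p$ and $x$ if and only if
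$$
\int_0^\infty\frac{\omega(t)}{\nu(t+c)}\dd t<\infty
$$
for some $c>0$. The hypothesis on $N_p$ is best possible: for every other weight sequence, no test that is linear in $\omega$ can be valid. For two families of classes of entire functions we nevertheless find the critical constant. In particular, for $\alpha+\beta=1$, the space $S^{\beta,B}_{\alpha,A}$ is non-trivial exactly when $eAB\sin(\frac\pi2\min(\alpha,\beta))\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the question of how fast a non-zero smooth function can decay when bounds for all its derivatives are prescribed. We look for an answer in which neither the bounds nor the rate of decay may be rescaled, so that the borderline cases are decided as well.

Given weight sequences $M_p$ and $N_p$, Gelfand and Shilov \cite{GS2,GS3} considered the functions $\varphi\in C^\infty(\R)$ that satisfy
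\begin{equation}\label{GS}
\sup_{k,p\in\N}\,\sup_{x\in\R}\frac{|x^k\varphi^{(p)}(x)|}{a^kb^pM_kN_p}<\infty,
\end{equation}
and asked when there is a non-zero one. Requiring \eqref{GS} for some, or for all, $a,b>0$ gives the spaces of Roumieu and of Beurling type. Debrouwere and Vindas \cite{DV} settled both cases for $N_p=p!$. More generally, they studied the spaces $\mathcal A_{\{\omega\}}(\R)$ and $\mathcal U_{(\omega)}(\C)$ of functions that are analytic and $O(e^{-\omega(\lambda|\operatorname{Re}z|)})$ on the strip $|\operatorname{Im}z|<h$ for some, respectively all, $h,\lambda>0$. Their theorem says that these spaces are non-trivial precisely when $\omega(t)=o(e^{\mu t})$ for some, respectively all, $\mu>0$.

For quasianalytic classes that contain the analytic one, the closest earlier work is that of Hirschman \cite{Hirschman}, who found the critical rate of decay to first order; the constant $2/\pi$ below goes back to him. Recently, Neyt \cite{Neyt} characterized the non-triviality of the Roumieu and Beurling spaces for pairs of sequences subject to regularity conditions. Following Morgan \cite{Morgan} and Sedletski\u{\i}, he also obtained the threshold for the separate decay of $\varphi$ and $\widehat\varphi$ with respect to convex regularly varying weights, and he notes that the behavior at the threshold is unclear in general. His paper contains an account of the contributions of Babenko, Katznelson and Mandelbrojt, and others.

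Here we keep all constants fixed. For a non-decreasing $\omega:[0,\infty)\to[0,\infty)$, let $\cS^{N_p}_\omega$ be the Banach space of those $\varphi\in C^\infty(\R)$ for which
$$
\sup_{p\in\N}\,\sup_{x\in\R}\frac{|\varphi^{(p)}(x)|e^{\omega(|x|)}}{N_p}<\infty.
$$
The spaces mentioned above are unions or intersections of spaces of this kind. Put $n_p=N_p/N_{p-1}$ and
\begin{equation}\label{nu}
s_p=\frac2\pi\sum_{j=1}^p\frac1{n_j},\qquad \nu(t)=\#\{p\geq0:\,s_p\leq t\}\in[1,\infty],\qquad t\geq0.
\end{equation}
Our main result, Theorem \ref{main}, applies to every weight sequence with $p!\leq Ch^pN_p$ for some $C,h>0$, and to every $\omega$. It states that $\cS^{N_p}_\omega$ is non-trivial if and only if
\begin{equation}\label{test}
\int_0^\infty\frac{\omega(t)}{\nu(t+c)}\dd t<\infty\qquad\mbox{for some }c>0.
\end{equation}
No regularity is required of $\omega$, and none beyond logarithmic convexity of $N_p$. For $N_p=p!$ this is the classical logarithmic integral condition for a strip. As a consequence, we decide whether \eqref{GS} has a non-zero solution for each individual pair $a,b$, as soon as one of the two sequences dominates $p!$ in the above sense (Corollary \ref{two}).

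One would like to have such a test for all weight sequences. We show that this is impossible, and that our hypothesis marks the exact limit (Theorem \ref{optimal}). Whenever $N_p$ does not dominate $p!$, there is an $\omega$ such that $\cS^{N_p}_\omega\neq\{0\}$ but $\cS^{N_p}_{2\omega}=\{0\}$. This rules out \eqref{test}, together with every other integral test that is linear in $\omega$.

Beyond that limit one can still ask for the sharp constant. By dilation, the existence of a non-zero solution of \eqref{GS} depends only on the product $ab$. Let $\gamma\in[0,\infty]$ be the infimum of the products for which a solution exists. We prove in Theorem \ref{slow} that
$$
\gamma=\limsup_{p\to\infty}\frac{s_pM_{p-1}}{M_p}
$$
for every $M_p$, provided that $s_p\to\infty$ and $p/n_p=o(s_p)$. This range includes enough classes of entire functions to recover also the Beurling case of the theorem of Debrouwere and Vindas (Remark \ref{DVremark}). For smaller classes the factor $2/\pi$ is no longer the right one. Theorem \ref{regular} gives $\gamma$ for regularly varying weights, and yields for instance
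$$
\gamma=\frac1{\sin\left(\frac\pi2\min(\alpha,1-\alpha)\right)}\qquad\mbox{if }M_p=p!^\alpha,\ N_p=p!^{1-\alpha},\ 0<\alpha<1.
$$
We do not obtain an exact criterion, nor the value of $\gamma$, for arbitrary pairs in which neither sequence dominates $p!$.

Several of our tools are classical. The function $\nu$ is a variant of Bang's degree \cite{Bang,NSV}, and rates of decay measured up to a translation occur in the spectral theory of quasianalytic Beurling algebras \cite{Vretblad}. Truncating a function and estimating its Fourier transform in a half-plane is the method of Levinson and Beurling, see \cite[Chap.\ VII]{Koosis}. We also use products of cardinal sines, as Ingham and Mandelbrojt did, the cut-off functions of Ehrenpreis, and H\"ormander's $L^2$ method. The necessity of \eqref{test} rests on an iteration that carries an estimate from high to low frequencies without any loss, and collects a gain from $\omega$ at each scale.

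The plan is the following. Section \ref{sect-seq} fixes notation for weight sequences. In Section \ref{sect-harm} we estimate some harmonic functions attached to $N_p$ and construct subharmonic functions with nearly optimal decay. The integral test is proved in Section \ref{sect-test}, and the optimality of its hypothesis in Section \ref{sect-opt}. The critical constants are computed in Section \ref{sect-const}.

\section{Weight sequences}\label{sect-seq}
This section contains the elementary facts about weights that we need.

By a weight function we mean any non-decreasing $\omega:[0,\infty)\to[0,\infty)$, and we set $\omega(t)=0$ for $t<0$. A weight sequence is a positive sequence $N_p$ with $N_0=1$ whose quotients $n_p$ are non-decreasing and tend to $\infty$. Its counting function and its associated function \cite{Komatsu} are
$$
n(r)=\#\{p\geq1:\,n_p\leq r\},\qquad N(r)=\sup_{p\in\N}\log\frac{r^p}{N_p}=\sum_{j\geq1}\log^+\frac r{n_j}=\int_0^r\frac{n(t)}t\dd t.
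$$
The supremum is attained at $p=n(r)$, and $\log r=o(N(r))$. The symbols $m_p$, $m(r)$, $M(r)$ have the same meaning for $M_p$. We further put
$$
N^{[P]}(r)=\max_{p\leq P}\log\frac{r^p}{N_p}=\sum_{j\leq P}\log^+\frac r{n_j},\qquad L(r)=s_{n(r)},\qquad E(r)=r\int_r^\infty\frac{n(t)}{t^3}\dd t,
$$
and note that
\begin{equation}\label{tail}
r\sum_{n_j>r}n_j^{-2}\leq2E(r).
\end{equation}
Three conditions will occur:
\begin{itemize}
\item[$(QA)$] $s_p\to\infty$,
\item[$(N.1)$] $p\leq An_p$ for all $p\geq1$ and some $A\geq1$,
\item[$(N.2)$] $p/n_p=o(s_p)$.
\end{itemize}
Since $N_p\leq n_p^p$, condition $(N.1)$ is equivalent to $p!\leq Ch^pN_p$ for some $C,h>0$, a relation that we write as $p!\subset N_p$. Under $(QA)$ we define $\rho(t)=n_{\nu(t)}$, so that
\begin{equation}\label{inverse}
L(r)\leq t\iff r<\rho(t).
\end{equation}

\begin{lemma}\label{seq}
Let $N_p$ satisfy $(QA)$.
\begin{itemize}
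\item[$(i)$] If $(N.1)$ holds, then $n(r)\leq Ar$, $E(r)\leq A$, $L(2r)\leq L(r)+2A$, and
$$
t<L(\rho(t))\leq t+A,\qquad\rho(t+2A)\geq2\rho(t),\qquad\nu(t)/A\leq\rho(t)\leq\nu(t+1).
$$
In particular, $\rho$ and $\nu$ grow at least exponentially.
\item[$(ii)$] If $(N.2)$ holds, then $n(r)/r+E(r)=o(L(r))$ and $L(2r)\sim L(r)=o(N(r))$. Moreover, $L(\kappa\rho(t))\sim t$ for each $\kappa>0$, and $\nu(t)=o(\nu(\lambda t))$ for each $\lambda>1$.
\end{itemize}
\end{lemma}
\begin{proof}
We always have $n(r)/r\leq p/n_p$ for $p=n(r)\geq1$, and $L(2r)-L(r)\leq n(2r)/r$. The jump of $L$ at $r$ is at most $n(r)/r$.

$(i)$ These remarks and \eqref{inverse} give all the inequalities but the last. For that one, let $p=\nu(t)$ and $k=\lfloor n_p\rfloor$. Then $s_{p-1+k}\leq s_{p-1}+1\leq t+1$, so $\nu(t+1)\geq p+k\geq n_p$.

$(ii)$ The same remarks give $n(r)/r=o(L(r))$ and $L(2r)\sim L(r)$. Hence $L(t)\leq2L(r)\sqrt{t/r}$ for $t\geq r$ and large $r$, which yields $E(r)=o(L(r))$. As $s_p=o(p)$, we have $L(r)\sim L(r/e)=o(n(r/e))$, and $n(r/e)\leq N(r)$. The next assertion follows from $L(\rho(t)/2)\leq t<L(\rho(t))$. Finally, $s_{Kp}-s_p\leq Kp/n_p=o(s_p)$ for each $K\in\Z_+$, so $\nu(\lambda t)\geq K(\nu(t)-1)$ for large $t$.
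\end{proof}

In Leibniz' formula we shall use the obvious inequality
\begin{equation}\label{leibniz}
\binom pjN_{p-j}\leq\frac{d^j}{j!}N_p\qquad\mbox{if }d\geq\max_{i\leq p}\frac i{n_i}.
\end{equation}

\begin{lemma}\label{cutoff}
Let $P\in\Z_+$, $d\geq\max_{j\leq P}j/n_j$, $a\geq0$, and $\ell>0$. There is $\chi\in C^\infty(\R)$, equal to $1$ on $[-a,a]$ and supported in $[-a-\ell,a+\ell]$, such that
$$
\max_{p\leq P}\frac{|(\chi\varphi)^{(p)}(x)|}{N_p}\leq e^{4Pd/\ell}\max_{p\leq P}\frac{|\varphi^{(p)}(x)|}{N_p},\qquad x\in\R,\ \varphi\in C^\infty(\R).
$$
\end{lemma}
\begin{proof}
Convolve the characteristic function of $[-a-\ell/2,a+\ell/2]$ with a smooth probability density supported in $[-\ell/4,\ell/4]$, and then $P$ times with the uniform density on $[-\ell/(4P),\ell/(4P)]$. The result satisfies $|\chi^{(j)}|\leq(4P/\ell)^j$ for $j\leq P$. Now apply \eqref{leibniz}.
\end{proof}

\section{Harmonic functions in a half-plane}\label{sect-harm}
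We now prepare the estimates on the Fourier side. We write $\zeta=\xi+i\eta$ and $\widehat\varphi(\zeta)=\int\varphi(x)e^{-ix\zeta}\dd x$. The function $\sinc\zeta=(\sin\zeta)/\zeta$ satisfies
\begin{equation}\label{sinc}
|\sinc\zeta|\leq e^{|\eta|}\min(1,1/|\zeta|).
\end{equation}

For $q\in\Z_+$ let $\mu_q$ be the uniform probability measure on the points $(2l-1)\pi/(2q)$, $1\leq l\leq q$, and let $\mu_\infty$ be the uniform probability measure on $(0,\pi)$. Set
$$
h_q(\zeta)=\int\log|\zeta+e^{i\theta}|\dd\mu_q(\theta),\qquad c_q=\int\sin\theta\dd\mu_q(\theta)\leq1.
$$
(For finite $q$, $e^{qh_q}$ is the modulus of a Butterworth polynomial.) The functions $h_q$ are harmonic for $\eta>0$ and continuous for $\eta\geq0$. They have the following properties, where $\eta\geq0$ except in $(c)$:
\begin{itemize}
\item[$(a)$] $h_\infty(\xi)=\log^+|\xi|$ and $h_q(\zeta)\geq\log^+|\zeta|$,
\item[$(b)$] $2/\pi\leq c_q\leq2/\pi+q^{-2}$,
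\item[$(c)$] $|\nabla(h_q(\zeta)-c_q\eta)|\leq2|\zeta|$ on the disk $|\zeta|\leq1/2$,
\item[$(d)$] $c_q\eta-h_q(\zeta)\leq2\eta|\zeta|$,
\item[$(e)$] for finite $q$, $\partial_\eta h_q(\xi)\leq q$ on $\R$ and $\partial_\eta h_q(\xi)\leq2/|\xi|$ if $|\xi|\geq2$,
\item[$(f)$] $h_\infty$ increases with $\eta$, $\int_\R(h_\infty(\xi+i\eta)-h_\infty(\xi))\dd\xi=\pi\eta$, and $h_\infty(\zeta)\geq\eta/(2\pi)$ if $|\zeta|\leq1$.
\end{itemize}
Indeed, $h_\infty(\xi)$ is given by Jensen's formula and $h_q(\xi)=\frac1{2q}\log(1+\xi^{2q})$ for finite $q$, so $(a)$ follows from the maximum principle. Property $(b)$ holds because $c_q=1/(q\sin(\pi/(2q)))$. For $(c)$, use $|(\zeta+e^{i\theta})^{-1}-e^{-i\theta}|\leq2|\zeta|$ and $\int e^{-i\theta}\dd\mu_q=-ic_q$. Property $(d)$ follows from $h_q\geq0$ if $|\zeta|\geq1/2$, and otherwise by integrating $(c)$ vertically. Finally, $(e)$ and $(f)$ are read off from
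$$
\partial_\eta h_q(\zeta)=\int\frac{\eta+\sin\theta}{|\zeta+e^{i\theta}|^2}\dd\mu_q(\theta),
$$
where for $(e)$ one notes that $|\xi+e^{i\theta}|\geq\sin\theta\geq1/q$ on the support of $\mu_q$.

\subsection{Estimates for Fourier transforms}
For $P\in\Z_+$ and $\eta\geq0$ we put
$$
V_P(\zeta)=\sum_{j\leq P}\left(\frac{2\eta}{\pi n_j}-h_\infty\Big(\frac\zeta{n_j}\Big)\right).
$$
Using $(a)$ for the terms with $n_j\leq|\zeta|$, and $(d)$ and \eqref{tail} for the others, we get
\begin{equation}\label{upper}
V_P(\zeta)\leq-N(|\zeta|)+\eta\big(L(|\zeta|)+4E(|\zeta|)\big)\qquad\mbox{if }n(|\zeta|)\leq P.
\end{equation}
The reverse estimate holds on average.

\begin{lemma}\label{lower}
Assume $(QA)$ and $(N.1)$. If $n(r)\leq P$ and $0<\eta\leq r$, then
$$
\frac1r\int_r^{2r}\big(V_P(\zeta)+N(|\zeta|)\big)\dd\xi\geq\eta(L(r)-21A).
$$
\end{lemma}
\begin{proof}
Here $|\zeta|\leq3r$. By $(a)$ and $(c)$, a term of $V_P$ with $n_j>6r$ is at least $-6r\eta/n_j^2$, so these terms add up to at least $-2A\eta$. There are at most $6Ar$ other terms. For each of them, $(f)$ shows that the mean of $h_\infty(\zeta/n_j)-\log^+(\xi/n_j)$ is at most $\pi\eta/r$. Since $\sum_j\log^+(\xi/n_j)\leq N(|\zeta|)$ and $6\pi+2<21$, the lemma follows.
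\end{proof}

\begin{lemma}\label{PL}
Let $F$ be entire, with $F(\zeta)=O(e^{b|\eta|})$ on $\C$ and $|F(\xi)|\leq e^{-N^{[P]}(|\xi|)}$ on $\R$. Then
$$
\log|F(\zeta)|\leq b\eta-\sum_{j\leq P}h_\infty(\zeta/n_j)=V_P(\zeta)+(b-s_P)\eta,\qquad\eta\geq0.
$$
\end{lemma}
\begin{proof}
The difference of the two sides is subharmonic, bounded above by $O(\log(2+|\zeta|))$, and non-positive on $\R$ by $(a)$. The Phragm\'en-Lindel\"of principle applies.
\end{proof}

The hypotheses of Lemma \ref{PL} hold for $F=\widehat g$ if $g$ is smooth, supported in $[-b,b]$, and
\begin{equation}\label{L1}
\|g^{(p)}\|_{L^1}\leq N_p,\qquad p\leq P.
\end{equation}

To return from Fourier transforms to functions, let $\Gamma_r^\pm$ be the real line with $[-r,r]$ replaced by the upper, respectively lower, semicircle. If $F$ is entire and rapidly decreasing on $\R$, its inverse Fourier transform $\varphi$ satisfies
\begin{equation}\label{contour}
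\varphi^{(p)}(x)=\frac1{2\pi}\int_{\Gamma_r^\pm}(i\zeta)^pF(\zeta)e^{ix\zeta}\dd\zeta.
\end{equation}

\begin{lemma}\label{decay}
$(i)$ Let $F$ be entire and $r\geq1$. Suppose that $|F(\zeta)|\leq|\zeta|^{-2}e^{-N(|\zeta|)-w+X|\eta|}$ on $\Gamma_r^+\cup\Gamma_r^-$. Then $\sup_{p,x}|\varphi^{(p)}(x)|/N_p<\infty$, and $|\varphi^{(p)}(x)|\leq N_pe^{-w}$ for all $p$ and $|x|\geq X$.

$(ii)$ Let $g\in C_c^\infty(\R)$ satisfy \eqref{L1}, and let $p+2\leq n(r)\leq P$. If $\log|\widehat g(\zeta)|\leq V_P(\zeta)+Y\eta$ for $|\zeta|=r$, $\eta>0$, then
$$
|g^{(p)}(x)|\leq r^{p+1}e^{-N(r)},\qquad x\geq L(r)+4E(r)+Y.
$$
\end{lemma}
\begin{proof}
Part $(i)$ follows from \eqref{contour} and $|\zeta|^pe^{-N(|\zeta|)}\leq N_p$. In $(ii)$ we use $\Gamma_r^+$. By \eqref{upper}, the semicircle contributes at most $\frac12r^{p+1}e^{-N(r)}$. On the two rays $|\widehat g(\xi)|\leq e^{-N(r)}(r/|\xi|)^{n(r)}$, so they contribute at most $\frac1\pi r^{p+1}e^{-N(r)}$.
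\end{proof}

The next lemma is a standard boundary estimate. It will convert smallness on a segment into a gain on a whole half-disk.

\begin{lemma}\label{harnack}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $v\geq0$ be superharmonic in $\{|\zeta|<8r,\ \eta>0\}$, and suppose that $\frac1r\int_r^{2r}v(\xi+iy)\dd\xi\geq y$ for some $y\in(0,r]$. Then $v(\zeta)\geq\delta y\eta/r$ for $|\zeta|\leq r$, $\eta>0$.
\end{lemma}
\begin{proof}
By scaling, let $r=1$. The closed square $Q=[0,3]\times[y,y+3]$ lies in the domain of $v$. The closed disk $\Delta$ with center $3/2+2i$ and radius $1/2$ lies in $Q$, at distance at least $1/2$ from $\partial Q$. Hence the Poisson kernel of $Q$ has an absolute positive lower bound on $\Delta\times([1,2]+iy)$, and $v\geq\delta_1y$ on $\Delta$ with $\delta_1>0$ absolute. Therefore $v\geq\delta_1y\,v_0$, where $v_0$ is the harmonic measure of $\partial\Delta$ in the half-disk with $\Delta$ removed. By Hopf's lemma, the fixed function $v_0(\zeta)/\eta$ has a positive lower bound for $|\zeta|\leq1$.
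\end{proof}

\subsection{Construction of subharmonic functions}
To get decay at both ends of the real line we need a function that is subharmonic across $\R$. The even extension of $V_P$ is not, because its normal derivative equals $-\infty$ at the points $\pm n_j$. This is the reason for introducing finite values of $q$.

\begin{proposition}\label{subharmonic}
Let $N_p$ satisfy $(QA)$. There is a continuous subharmonic function $u:\C\to\R$ with
$$
u(\zeta)\leq-N(|\zeta|)+|\eta|X(|\zeta|)+O(\log(2+|\zeta|))
$$
in each of the following two cases:
\begin{itemize}
\item[$(i)$] $(N.1)$ holds and $X=L-c$, where $c>0$ is arbitrary,
\item[$(ii)$] $(N.2)$ holds and $X=(1+\varepsilon)L$, where $\varepsilon>0$ is arbitrary.
\end{itemize}
\end{proposition}
\begin{proof}
In case $(i)$ put $q_j=\lceil s_j^{2/3}\rceil$. In case $(ii)$ let $q_j=q$ be a constant with $c_q\leq\frac2\pi(1+\varepsilon/2)$. By $(c)$ and \eqref{tail}, the series
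$$
U(\zeta)=\sum_{j=1}^\infty\left(\frac{c_{q_j}\eta}{n_j}-h_{q_j}\Big(\frac\zeta{n_j}\Big)\right)
$$
defines a harmonic function in a neighborhood of the closed upper half-plane. Exactly as in \eqref{upper},
$$
U(\zeta)\leq-N(|\zeta|)+\eta X_0(|\zeta|),\qquad X_0(r)=\sum_{n_j\leq r}\frac{c_{q_j}}{n_j}+4E(r).
$$
In case $(i)$ we have $X_0\leq L+C_0$ for some constant $C_0$, by $(b)$ and because
$$
\sum_j\frac1{n_jq_j^2}\leq\frac\pi2\sum_j\frac{s_j-s_{j-1}}{s_j^{4/3}}<\infty.
$$
We then set $c'=c+C_0$. In case $(ii)$ we have $X_0(r)\leq(1+\varepsilon)L(r)$ for large $r$, and we set $c'=0$.

Let $|\xi|=r$ be large. Applying $(e)$ to the terms with $n_j\leq2r$ and $(c)$ to the others, we find
$$
\partial_\eta U(\xi)\geq L(2r)-2q_{n(2r)}\frac{n(2r)}r-4E(r).
$$
By Lemma \ref{seq}, the right-hand side tends to $\infty$ in both cases; in case $(i)$ observe that $q_{n(2r)}=\lceil L(2r)^{2/3}\rceil$. The Laplacian of $U(\xi+i|\eta|)-c'|\eta|$ is the measure $2(\partial_\eta U(\xi)-c')\dd\xi$ on $\R$. Its density is continuous, and positive outside some interval $[-R,R]$. Consequently, for $C$ large enough,
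$$
u(\zeta)=U(\xi+i|\eta|)-c'|\eta|+C\int_{-R}^R\log|\zeta-t|\dd t
$$
is subharmonic on $\C$ and has the required bound.
\end{proof}

We pass to entire functions by means of a theorem of H\"ormander \cite[Thms.\ 4.4.4 and 4.4.5]{HormanderSCV}: if $u\not\equiv-\infty$ is subharmonic on $\C$, there is an entire $F\not\equiv0$ such that $|F|^2e^{-2u}(1+|\zeta|^2)^{-3}$ is integrable. By the mean value inequality, a non-zero multiple of $F$ satisfies
\begin{equation}\label{hormander}
|F(\zeta)|\leq(1+|\zeta|)^3\exp\Big(\sup_{|w-\zeta|\leq1}u(w)\Big).
\end{equation}

\section{The integral test}\label{sect-test}
We are ready for the main result.

\begin{theorem}\label{main}
Let $N_p$ be a weight sequence with $p!\subset N_p$, and let $\omega$ be a weight function. Then $\cS^{N_p}_\omega$ is non-trivial if and only if \eqref{test} holds.
\end{theorem}

If $(QA)$ fails, then $\nu(t)=\infty$ for large $t$, so \eqref{test} holds. In that case the Denjoy-Carleman theorem and a dilation provide a non-zero compactly supported element of $\cS^{N_p}_\omega$. In the next two subsections we therefore assume $(QA)$ and $(N.1)$, and we use Lemma \ref{seq}$(i)$ freely.

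\subsection{Sufficiency}
Suppose that \eqref{test} holds. For $k\in\N$ put $w_k=\lceil\omega(k+1)\rceil$ and $r_k=\rho(k+c+2)/2$. The part of the integral \eqref{test} over $[k+1,k+2]$ is at least $\omega(k+1)/(2Ar_k)$, and $\sum1/r_k<\infty$. Hence
$$
b=e\sum_{k=0}^\infty\frac{w_k}{r_k}<\infty.
$$
The function $N$ is Lipschitz, $L(r)=O(\log r)$, and $L(r+1)\leq L(r)+2A$ for $r\geq1$. Thus Proposition \ref{subharmonic}$(i)$ and \eqref{hormander} provide an entire function $G\not\equiv0$ and $l\in\Z_+$ such that
$$
|G(\zeta)|\leq|\zeta|^{l-3}\exp\big(-N(|\zeta|)+|\eta|(L(|\zeta|)-b-c-3)\big)
$$
for large $|\zeta|$. Consider the entire function
$$
F(\zeta)=G(\zeta)\sinc^l(\zeta/l)\prod_{k=0}^\infty\sinc^{w_k}(e\zeta/r_k)\not\equiv0.
$$
By \eqref{sinc}, for all large $k$,
$$
|F(\zeta)|\leq|\zeta|^{-2}\exp\big(-N(|\zeta|)-w_k+|\eta|(L(|\zeta|)-c-2)\big),\qquad|\zeta|\geq r_k.
$$
We have $L(r_k)-c-2\leq k$ by \eqref{inverse}. So Lemma \ref{decay}$(i)$ shows that the inverse Fourier transform $\varphi$ of $F$ satisfies $\sup_{p,x}|\varphi^{(p)}(x)|/N_p<\infty$ and, for large $k$,
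$$
|\varphi^{(p)}(x)|\leq N_pe^{-w_k}\leq N_pe^{-\omega(|x|)},\qquad k\leq|x|\leq k+1,\ p\in\N.
$$
Hence $0\neq\varphi\in\cS^{N_p}_\omega$.

\subsection{Necessity}
Let $0\neq\varphi\in\cS^{N_p}_\omega$. We may suppose that $\omega$ is unbounded, since $\nu$ grows at least exponentially. Multiplying $\varphi$ by a small multiple of $(x+3iA)^{-2}$ and using \eqref{leibniz}, we may also suppose that
$$
|\varphi^{(p)}(x)|\leq N_pe^{-\omega(|x|)}\psi(x),\qquad\psi(x)=\frac1{2\pi(1+x^2)}.
$$

\emph{Step 1: a recursion.} Put $\ell=8A^2$, $B=22A^2$, and $r_k=\rho(Bk)$. Then
$$
Bk<L(r_k)\leq Bk+A,\qquad r_{k+1}\geq8r_k.
$$
Let $a_k$ be the least integer with $\omega(a_k)\geq r_k$, so that $a_k\to\infty$, and put $D_k=a_k+\ell-Bk$. Fix $x_0$ with $\varphi(x_0)\neq0$. Then fix $k_0$ such that, for all $k\geq k_0$,
$$
a_k\geq|x_0|,\qquad r_k\geq1,\qquad n(r_k)\geq2,\qquad r_ke^{-N(r_k)}<|\varphi(x_0)|.
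$$
Given $K>k_0$, we set $Y_K=D_K$ and define, for $k=K-1,\dots,k_0$,
\begin{equation}\label{recursion}
\begin{gathered}
t_k=B(k-1)+Y_{k+1},\qquad y_k=\frac{\min(r_k,\omega(t_k))}{20B},\\
Y_k=\min\Big(D_k,\;Y_{k+1}-\frac{\delta y_k}{r_k}\Big),
\end{gathered}
\end{equation}
where $\delta$ is the constant of Lemma \ref{harnack}. The numbers $Y_k$ are non-decreasing in $k$. In Steps 2 and 3 we prove that, whatever $K$ is,
\begin{equation}\label{claim}
Y_{k_0}\geq x_0-Bk_0-5A.
\end{equation}

\emph{Step 2: truncation.} Let $J$ be the least index in $[k_0,K]$ with $Y_J=D_J$. Thus $Y_k=Y_{k+1}-\delta y_k/r_k$ for $k_0\leq k<J$. Put $P=n(r_J)$, take $\chi$ from Lemma \ref{cutoff} with $d=A$ and $a=a_J$, and let $g=\chi\varphi$. Then $g(x_0)=\varphi(x_0)$. Since $4PA/\ell\leq r_J/2\leq\omega(a_J)/2$, we have
\begin{equation}\label{gbound}
|g^{(p)}(x)|\leq N_pe^{-\omega(|x|)/2}\psi(x),\qquad p\leq P,
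\end{equation}
and in particular \eqref{L1} holds. We shall show that, for $k_0\leq k\leq J$,
\begin{equation}\label{state}
\log|\widehat g(\zeta)|\leq V_P(\zeta)+Y_k\eta,\qquad|\zeta|\leq r_k,\ \eta>0.
\end{equation}
Put $X_j=Bj+5A+Y_j$, so that $X_j\geq L(r_j)+4E(r_j)+Y_j$. The case $k=k_0$ of \eqref{state} and Lemma \ref{decay}$(ii)$ give $|g(x)|<|g(x_0)|$ for $x\geq X_{k_0}$. Hence $x_0<X_{k_0}$, which is \eqref{claim}.

For $k=J$, the estimate \eqref{state} follows from Lemma \ref{PL}, because $a_J+\ell-s_P\leq D_J$.

\emph{Step 3: descent.} Let $k_0\leq k<J$, and assume \eqref{state} for the indices $k+1,\dots,J$. If $y_k=0$ there is nothing to prove, so let $y_k>0$. Fix $\zeta=\xi+iy_k$ with $r_k\leq\xi\leq2r_k$, and put $p=n(|\zeta|)\leq P$. Then $n_{p+1}>r_k\geq1$ and $s_p\leq L(4r_k)\leq Bk+5A$. For $k<j\leq J$ we have $L(r_j/2)\geq Bj-2A$, and therefore
$$
n(r_j/2)-p\geq\frac\pi2n_{p+1}\big(L(r_j/2)-s_p\big)\geq\frac\pi2n_{p+1}\big(B(j-k)-7A\big)\geq Q_j,
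$$
where $Q_j=B(j-k)n_{p+1}\geq22n_{p+1}$. So Lemma \ref{decay}$(ii)$ applies with $r=r_j$. For $x\geq X_j$ it gives
\begin{equation}\label{far}
\frac{|g^{(p)}(x)|}{N_p}\leq n_{p+1}\prod_{i=p+2}^{n(r_j)}\frac{n_i}{r_j}\leq n_{p+1}2^{1-Q_j}\leq e^{-Q_j/2}\leq e^{-B(j-k)r_k/2}.
\end{equation}
Observe that $g$ vanishes on $[X_J,\infty)$, that $0\leq X_{k+1}-t_k\leq3B$, and that $0\leq X_{j+1}-X_j\leq2B$ for $j<J$. We write $(i\zeta)^p\widehat g(\zeta)$ as the Fourier integral of $g^{(p)}$, and use $|\zeta|^p=N_pe^{N(|\zeta|)}$, \eqref{gbound}, and \eqref{far}. This yields
\begin{multline*}
|\widehat g(\zeta)|e^{N(|\zeta|)-t_ky_k}\leq\int_{-\infty}^{X_{k+1}}e^{(x-t_k)y_k-\omega(|x|)/2}\psi(x)\dd x\\
+2B\sum_{j=k+1}^{J-1}e^{5B(j-k)y_k-B(j-k)r_k/2}.
\end{multline*}
The exponent in the integral is non-positive, because $3By_k\leq\omega(t_k)/2$. Hence the integral is at most $1/2$. Since $y_k\leq r_k/20$ and $r_k\geq1$, the second term is at most $2B/(e^{B/4}-1)<1/2$. We conclude that
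$$
\log|\widehat g(\zeta)|\leq-N(|\zeta|)+t_ky_k,\qquad\zeta\in[r_k,2r_k]+iy_k.
$$
The function $v=V_P+Y_{k+1}\eta-\log|\widehat g|$ is superharmonic, and by the induction hypothesis it is non-negative in the upper half-disk of radius $8r_k$. By Lemma \ref{lower}, its mean over the above segment is at least
$$
y_k(Bk-21A+Y_{k+1}-t_k)=y_k(B-21A)\geq y_k.
$$
Lemma \ref{harnack} gives $v\geq\delta y_k\eta/r_k$ for $|\zeta|\leq r_k$. This is \eqref{state} for the index $k$, and \eqref{claim} is proved.

\emph{Step 4: summation.} By \eqref{claim}, there is $b>0$, independent of $K$, such that $Z_k=Y_k+b\geq0$ for $k_0\leq k\leq K$. Let $k_0\leq k<K$. From $Y_{k+1}\leq D_{k+1}$ we get $t_k\leq a_{k+1}+\ell-2B\leq a_{k+1}-1$, so that $\omega(t_k)<r_{k+1}$. Together with \eqref{recursion}, this shows that
$$
\frac{\omega(t_k)}{r_{k+1}}\leq\min\Big(1,\frac{\omega(t_k)}{r_k}\Big)\leq\frac{20B}\delta\min(1,Z_{k+1}-Z_k).
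$$
Define $t_{k_0-1}$ by the formula in \eqref{recursion}, and put $c=3B+b$. Then $t_{k-1}+c=B(k+1)+Z_k$. Since $\rho(B(k+1)+s)\geq r_{k+1}2^{s/(2A)-1}$ for $s\geq0$, we obtain
$$
\int_{t_{k-1}}^{t_k}\frac{\omega(t)}{\rho(t+c)}\dd t\leq\frac{\omega(t_k)}{r_{k+1}}\int_{Z_k}^\infty2^{1-s/(2A)}\dd s\leq C\int_{Z_k}^{Z_{k+1}}2^{-s/(2A)}\dd s,
$$
where $C$ depends only on $A$. The sum over $k$ is thus bounded independently of $K$. Moreover, $t_{k_0-1}\leq a_{k_0}$ and $t_{K-1}\geq B(K-2)-b$. Letting $K\to\infty$, we find that $\omega(t)/\rho(t+c)$ is integrable on $[a_{k_0},\infty)$. As $\rho(t+c)\leq\nu(t+c+1)$, condition \eqref{test} holds. This completes the proof of Theorem \ref{main}.\qed

\subsection{Two weight sequences}
Let $\cS^{N_p}_{M_p}$ be the space defined by \eqref{GS} with $a=b=1$, so that $\cS^{N_p}_{M_p}=\cS^{N_p}_M$. Other values of $a$ and $b$ can be absorbed into the sequences. It turns out not to matter which of the two sequences dominates $p!$.

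\begin{corollary}\label{two}
Let $M_p$ and $N_p$ be weight sequences with $p!\subset N_p$. Each of the spaces $\cS^{N_p}_{M_p}$ and $\cS^{M_p}_{N_p}$ is non-trivial if and only if \eqref{test} holds for $\omega=M$.
\end{corollary}
\begin{proof}
Only the second space needs attention. If $M$ satisfies \eqref{test}, then so does $\omega(t)=M(t+A)+2\log(1+t)$. Take $\varphi\in\cS^{N_p}_\omega$ of norm $1$. By \eqref{leibniz},
$$
|(x^k\varphi)^{(p)}(x)|\leq N_p(|x|+A)^ke^{-\omega(|x|)}\leq M_kN_p(1+|x|)^{-2},
$$
and hence $\widehat\varphi\in\cS^{M_p}_{N_p}$.

Conversely, let $0\neq\widehat\varphi\in\cS^{M_p}_{N_p}$. Then $|(x^k\varphi)^{(p)}|\leq CM_kN'_p$, where $N'_p=N_{p+2}/N_2$ satisfies $(N.1)$ with the same $A$. For $|x|>A$ and $k\geq1$ we differentiate $\varphi=x^{-k}(x^k\varphi)$ and use \eqref{leibniz} to get
$$
|\varphi^{(p)}(x)|\leq CM_kN'_p\sum_{j\geq0}\binom{k+j-1}j\frac{A^j}{|x|^{k+j}}=\frac{CM_kN'_p}{(|x|-A)^k}.
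$$
Thus $\varphi\in\cS^{N'_p}_\omega$ with $\omega(t)=M(t-A)$. The function \eqref{nu} of $N'_p$ is at most $\nu(t+s_2)$, so Theorem \ref{main} shows that $M$ satisfies \eqref{test}.
\end{proof}

\begin{examples}\label{ex}
$(i)$ For $N_p=p!/h^p$, the function $\nu(t)$ is comparable to $e^{\pi t/(2h)}$, and the test reads $\int_0^\infty\omega(t)e^{-\pi t/(2h)}\dd t<\infty$. If, for instance, $m_p=\frac2\pi(\log p+\lambda\log\log p)$ for large $p$, then $M(t)$ is comparable to $t^{-\lambda-1}e^{\pi t/2}$. So $\cS^{p!}_{M_p}$ is non-trivial exactly when $\lambda>0$.

$(ii)$ For Denjoy's sequence, $n_p=p\log(p+1)$, we have $s_p=\frac2\pi\log\log p+O(1)$. Hence $\cS^{N_p}_\omega$ is non-trivial if and only if $\log^+\omega(t)=O(e^{\pi t/2})$.
\end{examples}

\section{The range of validity of the test}\label{sect-opt}
In this section we show that no weight sequence can be added to those covered by Theorem \ref{main}.

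\begin{theorem}\label{optimal}
For a weight sequence $N_p$, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $p!\subset N_p$,
\item[$(ii)$] for each weight function $\omega$, $\cS^{N_p}_\omega\neq\{0\}$ if and only if \eqref{test} holds,
\item[$(iii)$] for each weight function $\omega$, $\cS^{N_p}_\omega\neq\{0\}$ implies $\cS^{N_p}_{2\omega}\neq\{0\}$.
\end{itemize}
\end{theorem}
\begin{proof}
The implication $(i)\Rightarrow(ii)$ is Theorem \ref{main}, and $(ii)\Rightarrow(iii)$ is clear. Suppose that $p/n_p$ is unbounded. We construct $\omega$ with $\cS^{N_p}_\omega\neq\{0\}$ and $\cS^{N_p}_{2^{20}\omega}=\{0\}$, which contradicts $(iii)$.

\emph{Step 1: an extremal problem.} Let $P$ run through the infinitely many indices for which $P/n_P=\max_{j\leq P}j/n_j$. All limits are taken along these indices, and $P$ is always assumed to be large. Put $d=P/n_P$ and $R=n_P/2$. Then $d,R\to\infty$ and $P=2Rd$. At most $dt$ of the numbers $n_1,\dots,n_P$ lie in $[0,t]$. Hence $N^{[P]}$ has Lipschitz constant at most $d$, and $\sum_{j\leq P}n_j^{-2}\leq2d/n_1$. Note also that $N^{[P]}=N$ on $[0,2R]$.

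A finite product $\prod\sinc(\xi/\lambda_j)$ is the Fourier transform of a centered probability measure with variance $\frac13\sum\lambda_j^{-2}$. Therefore
\begin{equation}\label{variance}
\Big|\frac{{\rm d}}{{\rm d}\xi}\prod_j\sinc(\xi/\lambda_j)\Big|\leq\Big(\sum_j\lambda_j^{-2}\Big)^{1/2},\qquad\xi\in\R.
\end{equation}
We put $S(\zeta)=\sinc^{\lfloor d/100\rfloor}\zeta$. By \eqref{sinc}, for each $T\geq0$ there is $\Xi=\Xi(T)$, independent of $P$, such that
\begin{equation}\label{filter}
d\,e^{Td}\sup_{|\xi|\geq\Xi}|S(\xi)|\to0.
\end{equation}

Let $b_P$ be the infimum of those $b\geq0$ for which there is an entire function $F$ with $F(\zeta)=O(e^{b|\eta|})$ and
\begin{equation}\label{extremal}
F(0)=1,\qquad|F'(\xi)|\leq d^{2/3},\qquad|F(\xi)|\leq d\,e^{-N^{[P]}(|\xi|)},\qquad\xi\in\R.
\end{equation}
By \eqref{variance}, the function $\prod_{j\leq P}\sinc(\zeta/n_j)$ is admissible, so $b_P<\infty$. Set $a_P=b_P-d/20$, and choose an admissible $F$ for $b=b_P+1$.

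For $P/2<j\leq P$ we have $R<n_j\leq2R$. Let $|\zeta|=R$ and $\eta\geq0$. Using $(f)$ for these $j$ and $(a)$ for the others, we get $\sum_{j\leq P}h_\infty(\zeta/n_j)\geq N(R)+d\eta/(4\pi)$. Since $1/(4\pi)>1/20+1/40$, Lemma \ref{PL} applied to $F(\pm\zeta)/d$ gives
\begin{equation}\label{circle}
|F(\zeta)|\leq d\exp\big(-N(R)+(a_P-d/40)|\eta|\big),\qquad|\zeta|=R.
\end{equation}
The mean of $\log|F|$ over this circle is non-negative. Hence $a_P\geq d/40-\pi(\log d)/(2R)$, and so $a_P\to\infty$.

\emph{Step 2: multipliers.} Let $\Phi(\zeta)=\frac3{2\pi}d^{3/4}\sinc^4(d^{3/4}\zeta)$. On $\R$ this is a probability density with $\int|\xi|\Phi(\xi)\dd\xi=O(d^{-3/4})$. Put $l=\lfloor P/600\rfloor$ and
$$
H(\zeta)=F(\zeta)S(\zeta)\sinc^l(e\zeta/R)\Phi(\zeta),\qquad\chi_P(x)=\int_{-R}^RH(\xi)e^{ix\xi}\dd\xi.
$$
By \eqref{variance} and \eqref{extremal},
\begin{equation}\label{approx}
H(\xi)=\Phi(\xi)\big(1+O(d^{2/3}|\xi|)\big),\qquad\xi\in\R,
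\end{equation}
and therefore $\chi_P(0)\to1$.

As $d/100+el/R+4d^{3/4}<d/40$, the estimates \eqref{sinc} and \eqref{circle} give $|H(\zeta)|\leq d^2e^{-N(R)-l+a_P|\eta|}$ for $|\zeta|=R$. Let $\varepsilon=1/1500$. Replacing $[-R,R]$ by a semicircle, we obtain
$$
|\chi_P^{(p)}(x)|\leq\pi d^2R^{p+1}e^{-N(R)-l}\leq R^pe^{-N(R)-2\varepsilon P},\qquad|x|\geq a_P,\ p\in\N.
$$
Let $\sigma_P$ be the measure on $[0,R]$ consisting of the image of $|H(\xi)|\dd\xi$, $|\xi|\leq R$, under $\xi\mapsto|\xi|$, plus the mass $e^{-N(R)-\varepsilon P}$ at $R$. Let $\omega_P$ be $\varepsilon P$ times the characteristic function of $[a_P,\infty)$. We have shown that
\begin{equation}\label{moments}
|\chi_P^{(p)}(x)|\leq e^{-\omega_P(|x|)}\int s^p\dd\sigma_P(s),\qquad x\in\R,\ p\in\N.
\end{equation}
We claim that, for each $T>0$,
\begin{equation}\label{mass}
\limsup_{P\to\infty}\,\sup_{0\leq t\leq T}\int e^{N(t+s)-N(t)}\dd\sigma_P(s)\leq1.
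\end{equation}
Indeed, once $R\geq T$ we have $N(t+s)\leq N(s)+Td$ for $s\leq R$. So the point mass contributes at most $e^{Td-2\varepsilon Rd}\to0$. The contribution of $\Xi(T)\leq|\xi|\leq R$ tends to $0$ by \eqref{filter} and \eqref{extremal}. For $|\xi|\leq\Xi(T)$ we have $e^{N(t+|\xi|)-N(t)}\leq1+C_T|\xi|$, so by \eqref{approx} this range contributes at most $1+O(d^{-1/12})$.

\emph{Step 3: a non-trivial space.} By Cauchy's estimates, $\chi_0=\sinc^4$ satisfies $|\chi_0^{(p)}(x)|\leq C5^p(1+|x|)^{-4}$. Let $\Sigma_0$ be the mass $C$ at the point $5$. Using \eqref{mass}, we choose $P_1<P_2<\cdots$ inductively so that $|\chi_{P_k}(0)|\geq1-2^{-k}$ and the compactly supported measures $\Sigma_k=\Sigma_{k-1}*\sigma_{P_k}$ satisfy
$$
\int e^{N}\dd\Sigma_k\leq(1+2^{-k})\int e^N\dd\Sigma_{k-1}.
$$
Put $\varphi_k=\chi_0\chi_{P_1}\cdots\chi_{P_k}$. Leibniz' formula and \eqref{moments} give
$$
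|\varphi_k^{(p)}(x)|(1+|x|)^4\exp\Big(\sum_{i\leq k}\omega_{P_i}(|x|)\Big)\leq\int s^p\dd\Sigma_k(s)\leq N_p\int e^N\dd\Sigma_k\leq C'N_p,
$$
with $C'$ independent of $k$. A subsequence of $(\varphi_k)$ converges in $C^\infty(\R)$. The limit does not vanish at $0$, and it belongs to $\cS^{N_p}_\omega$, where
$$
\omega(t)=4\log(1+t)+\sum_{k=1}^\infty\omega_{P_k}(t).
$$
This is a weight function because $a_{P_k}\to\infty$.

\emph{Step 4: a trivial space.} Suppose that $\varphi\in\cS^{N_p}_{2^{20}\omega}$ has norm $1$, and fix $\xi_0$ with $\widehat\varphi(\xi_0)\neq0$. For $P=P_k$ let $g=\chi\varphi$, where $\chi$ comes from Lemma \ref{cutoff} with $a=a_P$ and $\ell=d/100$. Since $2^{20}\varepsilon\geq400$, we have $|g^{(p)}(x)|\leq N_p(1+|x|)^{-4}$ for $p\leq P$. Hence $|\widehat g(\xi)|\leq e^{-N^{[P]}(|\xi|)}$ and $|\widehat g\,'(\xi)|\leq1$ on $\R$, and $\widehat g(\xi_0)\to\widehat\varphi(\xi_0)$ as $k\to\infty$. Consider
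$$
F_1(\zeta)=\widehat g(\zeta+\xi_0)S(\zeta)/\widehat g(\xi_0).
$$
We have $F_1(0)=1$, and $F_1'=O(\sqrt d)$ on $\R$ by \eqref{variance}. Moreover, $|F_1(\xi)|e^{N^{[P]}(|\xi|)}$ is bounded uniformly in $\xi$ and large $k$. This is obvious for $|\xi|\leq\Xi(|\xi_0|)$, and for the other $\xi$ it follows from \eqref{filter} and $N^{[P]}(|\xi|)\leq N^{[P]}(|\xi+\xi_0|)+|\xi_0|d$. So $F_1$ satisfies \eqref{extremal} for large $k$. But $F_1(\zeta)=O(e^{b|\eta|})$ with $b=a_P+d/50<b_P$, a contradiction.
\end{proof}

\section{Critical constants}\label{sect-const}
We finish by computing the constant $\gamma$ from the introduction for two families of sequences that reach beyond $(N.1)$.

\subsection{Classes close to the analytic one}
Under $(N.2)$ the function $\nu$ still describes the critical decay, up to dilations arbitrarily close to the identity.

\begin{proposition}\label{first}
Let $N_p$ satisfy $(QA)$ and $(N.2)$, and let $\omega$ be a weight function. The space $\cS^{N_p}_\omega$ is non-trivial if $\omega(t)=O(\nu(\lambda t))$ for some $\lambda\in(0,1)$, and only if this bound holds for every $\lambda>1$.
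\end{proposition}
\begin{proof}
We use Lemma \ref{seq}$(ii)$ throughout. For the first assertion, pick $\lambda'\in(\lambda,1)$ and $\varepsilon>0$ with $\mu=(1+\varepsilon)^3<1/\lambda'$. Apply \eqref{hormander} to $(1+\varepsilon)u$, with $u$ from Proposition \ref{subharmonic}$(ii)$. The quantities $N(r)-N(r-1)$, $L(r+1)$, and $\log r$ are all $o(N(r))$. We thus obtain an entire $F\not\equiv0$ with
$$
|F(\zeta)|\leq|\zeta|^{-2}\exp\big(-(1+\varepsilon/2)N(|\zeta|)+\mu|\eta|L(|\zeta|)\big)
$$
for large $|\zeta|$. Let $\varphi$ be its inverse Fourier transform. For large $|x|$, Lemma \ref{decay}$(i)$ with $r=\rho(|x|/\mu)/2$ gives $|\varphi^{(p)}(x)|\leq N_pe^{-\varepsilon N(r)/2}$. Since $L(r/e)\sim|x|/\mu$, we eventually have $N(r)\geq n(r/e)\geq\nu(\lambda'|x|)$. As $\omega(t)=o(\nu(\lambda't))$, it follows that $\varphi\in\cS^{N_p}_\omega$.

For the second assertion, let $\varphi\in\cS^{N_p}_\omega$ have norm at most $1$, let $\lambda>1$, and suppose that $\omega(a)\geq\nu(\lambda a)$ along a sequence $a\to\infty$. Put $P=\nu(\lambda a)$ and $d=\max_{j\leq P}j/n_j$. Then $s_P\sim\lambda a$ and $d=o(a)$. Take $\chi$ from Lemma \ref{cutoff} with $\ell=4d$, and let $b=a+4d$. The function $g=\chi\varphi/(2b)$ satisfies \eqref{L1}. For $r=\rho((\lambda-1)a/2)$ we eventually have $2\leq n(r)\leq P$, and
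$$
L(r)+4E(r)+b-s_P\sim-(\lambda-1)a/2\to-\infty.
$$
Hence, for fixed $x$ and large $a$, Lemmas \ref{PL} and \ref{decay}$(ii)$ give $|\varphi(x)|\leq2bre^{-N(r)}$. This tends to $0$, because $b=O(L(r))=o(N(r))$. So $\varphi\equiv0$.
\end{proof}

The next formula should be compared with Hirschman's theorem \cite{Hirschman}, which concerns $p!\subset N_p$, and with the threshold $\pi/2$ found by Neyt \cite{Neyt} for convex regularly varying weights of index $1$.

\begin{theorem}\label{slow}
If $N_p$ satisfies $(QA)$ and $(N.2)$, then $\gamma=\limsup_{p\to\infty}s_p/m_p$ for every weight sequence $M_p$.
\end{theorem}
\begin{proof}
Let $\gamma_0$ denote the upper limit. For $b=1$, condition \eqref{GS} says that $\varphi\in\cS^{N_p}_\omega$ with $\omega(t)=M(t/a)$.

If $\gamma_0<a'<a$, then $m(t)\leq\nu(a't)$ for large $t$. Since $\nu(t)=o(\nu(2t))$, this implies $M(t)=\int_0^tm(s)s^{-1}\dd s=O(\nu(a't))$. The space is then non-trivial by Proposition \ref{first}.

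If $a<\gamma_0$, choose $\lambda>1$ with $\lambda^3a<\gamma_0$. For infinitely many $p$ we have $s_p>\lambda^3am_p$. For the corresponding points $t=\lambda am_p$ we get $\omega(t)\geq p\log\lambda\geq\nu(\lambda^2t)\log\lambda$. Thus $\omega(t)$ is not $O(\nu(\lambda t))$, and the space is trivial.
\end{proof}

\begin{remark}\label{DVremark}
Let us deduce the theorem of \cite{DV}. By Cauchy's estimates, $\mathcal A_{\{\omega\}}(\R)$ and $\mathcal U_{(\omega)}(\C)$ are the union and the intersection of the spaces $\cS^{p!/h^p}_{\omega(\lambda\,\cdot)}$, $h,\lambda>0$. Example \ref{ex}$(i)$ therefore settles the Roumieu case and the necessity in the Beurling case.

Now let $\log^+\omega(t)=o(t)$. By the elementary \cite[Lemmas 2.2 and 2.5]{DV}, there is an unbounded weight function $\sigma$ with $\log^+\sigma(t)=o(t)$ and $\omega(\lambda t)=o(\sigma(t))$ for all $\lambda$. The numbers $t_p=\inf\{t:\sigma(t)\geq p\}$ satisfy $\log p=o(t_p)$. Choose a positive concave sequence $\ell_p\uparrow\infty$ with $\ell_p=o(\min(\log p,t_p/\log p))$, and put $n_p=p/\ell_p$. Then $(QA)$ and $(N.2)$ hold and $s_p=o(t_p)$, so $\sigma(t)\leq\nu(t/2)$ for large $t$. Proposition \ref{first} gives $\{0\}\neq\cS^{N_p}_\sigma\subseteq\mathcal U_{(\omega)}(\C)$.
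\end{remark}

\subsection{Regularly varying weights}
Here the critical constant is the norm of an operator from the theory of conjugate functions. We rely on two known theorems.

The first is due to Verbitsky \cite{Verbitsky} and Ess\'en \cite{Essen}. Let $1<q<\infty$ and $q'=q/(q-1)$. If $w$ is a real $L^q$ function on the unit circle and $\widetilde w$ is its conjugate function, then
\begin{equation}\label{VE}
\sin\Big(\frac\pi{2\max(q,q')}\Big)\|w+i\widetilde w\|_q\leq\|w\|_q.
\end{equation}
The second is due to Poletsky \cite{Poletsky}. Let $\Psi:\C\to\R$ be continuous. Let $u(z)$ be the infimum of the means of $\Psi\circ f$ over the unit circle, where $f$ ranges over the functions analytic near the closed unit disk with $f(0)=z$. Then $u\leq\Psi$, and $u$ is subharmonic or identically $-\infty$.

\begin{lemma}\label{homog}
Let $0<\alpha<1$, $\tau=1/\alpha$, $\theta_0=\frac\pi2\min(\alpha,1-\alpha)$, and $s=\sin\theta_0$. There is a subharmonic function $u\not\equiv-\infty$ on $\C$, positively homogeneous of degree $\tau$, such that
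$$
u(z)\leq\Psi(z):=\inf_{x\in\R}\big(|z-x|^\tau-s^\tau|x|^\tau\big).
$$
\end{lemma}
\begin{proof}
Since $s<1$, the infimum may be restricted to $|x|\leq C|z|$. So $\Psi$ is continuous, and it is homogeneous of degree $\tau$. Its Poletsky envelope $u$ is homogeneous too, and it suffices to show that $u(0)\geq0$.

Let $f$ be analytic near the closed unit disk with $f(0)=0$, let $x$ be a real step function on the circle, and put $w=|x|^{\tau-1}\operatorname{sgn}x$. The product $f\cdot(w+i\widetilde w)$ has mean zero. By H\"older's inequality and \eqref{VE} with $q=\tau'$,
$$
\|x\|_\tau^\tau=\operatorname{Re}\int(x-f)(w+i\widetilde w)\leq s^{-1}\|f-x\|_\tau\|x\|_\tau^{\tau-1}.
$$
Thus $|f-x|^\tau-s^\tau|x|^\tau$ has non-negative mean. Suitable step functions $x$ make this expression uniformly close to $\Psi\circ f$, whence $u(0)\geq0$.
\end{proof}

\begin{theorem}\label{regular}
Let $M_p$ and $N_p$ be weight sequences and let $0<\alpha<1$. Suppose that the associated function $M$ is regularly varying of index $1/\alpha$ and that $(M_pN_p/p!)^{1/p}\to\kappa\in(0,\infty)$. Then
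$$
\gamma=\frac1{\kappa\sin\left(\frac\pi2\min(\alpha,1-\alpha)\right)}.
$$
\end{theorem}
\begin{proof}
We keep the notation of Lemma \ref{homog}. Replacing $N_p$ by $\kappa^{-p}N_p$, we may assume that $\kappa=1$, so that $N_p/p!=e^{o(p)}/M_p$. Consider entire functions with
\begin{equation}\label{entire}
|\varphi(z)|\leq C\exp\big(M(b|z-x|)-M(|x|/a)\big),\qquad z\in\C,\ x\in\R.
\end{equation}
By Taylor's formula at $x$, Cauchy's estimates, and $\inf_{r>0}r^{-p}e^{M(r)}=1/M_p$, each of \eqref{GS} and \eqref{entire} implies the other with $b$ replaced by any larger number. So $\gamma$ may be computed from \eqref{entire}.

Let $\varphi\not\equiv0$ satisfy \eqref{entire}. As $r\to\infty$, the subharmonic functions $u_r(z)=\log|\varphi(rz)|/M(r)$ stay locally uniformly bounded above, and $u_r(z_0/r)\to0$ if $\varphi(z_0)\neq0$. By the compactness theorem \cite[Thm.\ 4.1.9]{HormanderI}, some sequence of them converges in $L^1_{\rm loc}$ to a subharmonic function $v\not\equiv-\infty$. It satisfies
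$$
v(z)\leq(b|z-x|)^\tau-(|x|/a)^\tau,\qquad z\in\C,\ x\in\R.
$$
For $z=te^{\pm i\theta_0}$, $t\in\R$, take $x=t/\cos\theta_0$, so that $|z-x|=s|x|$. If $ab<1/s$, it follows that $v(z)\leq-c|z|^\tau$ on these two lines, with $c>0$. One of the sectors that they bound has opening $\pi\alpha$. A power map then turns $v$ into a subharmonic function in a half-plane that is at most $C|w|$ there and at most $-c|w|$ on the boundary. Since the Poisson integral of $|w|$ diverges, the Phragm\'en-Lindel\"of principle forces this function to be identically $-\infty$. This contradiction shows that $\gamma\geq1/s$.

Conversely, let $a>1/s$, $b>1$, and $\varepsilon>0$. Average the function $u$ of Lemma \ref{homog} smoothly over small rotations, and add $\varepsilon|z|^\tau$. With $z=re^{i\theta}$, the result has the form $r^\tau k(\theta)$, where $k$ is smooth and
$$
k''+\tau^2k>0,\qquad r^\tau k(\theta)\leq\Psi(z)+2\varepsilon r^\tau.
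$$
The smooth variation theorem \cite[Thm.\ 1.8.2]{BGT} provides a smooth function $W\sim M$ with $r(rW'(r))'\sim\tau^2W(r)$, and we may take $W=0$ near $0$. The Laplacian of $W(r)k(\theta)$ equals $r^{-2}W(r)(k''+\tau^2k+o(1))$. Hence $W(r)k(\theta)+C\log(1+r^2)$ is subharmonic on $\C$ for large $C$. By \eqref{hormander}, there is an entire $\varphi\not\equiv0$ with
\begin{equation}\label{indicator}
\log|\varphi(re^{i\theta})|\leq M(r)\big(\Psi(e^{i\theta})+2\varepsilon+o(1)\big),\qquad r\to\infty.
\end{equation}
Let $R=|z|+|x|\to\infty$. As $M(\lambda R)/M(R)\to\lambda^\tau$ uniformly for bounded $\lambda\geq0$, we obtain
\begin{multline*}
\frac{\log|\varphi(z)|-M(b|z-x|)+M(|x|/a)}{M(R)}\\
\leq2\varepsilon-\frac{(b^\tau-1)|z-x|^\tau+(s^\tau-a^{-\tau})|x|^\tau}{R^\tau}+o(1).
\end{multline*}
The last fraction has a positive lower bound that does not depend on $\varepsilon$. So \eqref{entire} holds if $\varepsilon$ is small enough, and $\gamma\leq1/s$.
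\end{proof}

The classical space $S^{\beta,B}_{\alpha,A}$ of \cite[Chap.\ IV]{GS2} consists of the functions that satisfy
$$
|x^k\varphi^{(p)}(x)|\leq C_\varepsilon(A+\varepsilon)^k(B+\varepsilon)^pk^{k\alpha}p^{p\beta}
$$
for every $\varepsilon>0$. For these spaces we can include the endpoint.

\begin{corollary}
Let $\alpha,\beta,A,B>0$ and $\alpha+\beta=1$. Then $S^{\beta,B}_{\alpha,A}$ is non-trivial if and only if
$$
eAB\sin\left(\frac\pi2\min(\alpha,\beta)\right)\geq1.
$$
\end{corollary}
\begin{proof}
Take $M_p=p!^\alpha$ and $N_p=p!^\beta$, so that $M(t)\sim\alpha t^{1/\alpha}$ and $\kappa=1$. By Stirling's formula, the space is defined by \eqref{GS} for all $a>Ae^\alpha$ and $b>Be^\beta$. The condition is therefore necessary by Theorem \ref{regular}.

For the converse, apply \eqref{hormander} directly to $\alpha u$, with $u$ from Lemma \ref{homog}. The resulting $\varphi$ satisfies \eqref{indicator} with $\varepsilon=0$. Hence this single function satisfies \eqref{GS} for all $a>1/s$ and $b>1$, and a suitable dilate of it lies in $S^{\beta,B}_{\alpha,A}$.
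\end{proof}

\begin{thebibliography}{99}

\bibitem{Bang} T. Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953), 137--152.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular variation}, Cambridge University Press, Cambridge, 1987.

\bibitem{DV} A. Debrouwere, J. Vindas, \emph{On the non-triviality of certain spaces of analytic functions. Hyperfunctions and ultrahyperfunctions of fast growth}, arXiv:1608.07859.

\bibitem{Essen} M. Ess\'en, \emph{A superharmonic proof of the M. Riesz conjugate function theorem}, Ark. Mat. \textbf{22} (1984), 241--249.

\bibitem{GS2} I. M. Gelfand, G. E. Shilov, \emph{Generalized functions, Vol. 2}, Academic Press, New York, 1968.

\bibitem{GS3} I. M. Gelfand, G. E. Shilov, \emph{Generalized functions, Vol. 3}, Academic Press, New York, 1967.

\bibitem{Hirschman} I. I. Hirschman, Jr., \emph{On the behaviour of Fourier transforms at infinity and on quasi-analytic classes of functions}, Amer. J. Math. \textbf{72} (1950), 200--213.

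\bibitem{HormanderSCV} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{HormanderI} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Komatsu} H. Komatsu, \emph{Ultradistributions I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

\bibitem{Koosis} P. Koosis, \emph{The logarithmic integral I}, Cambridge University Press, Cambridge, 1988.

\bibitem{Morgan} G. W. Morgan, \emph{A note on Fourier transforms}, J. London Math. Soc. \textbf{9} (1934), 187--192.

\bibitem{NSV} F. Nazarov, M. Sodin, A. Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions?}, arXiv:math/0208233.

\bibitem{Neyt} L. Neyt, \emph{Optimal Beurling-H\"ormander-type uncertainty principles and nontriviality of Gelfand-Shilov spaces}, arXiv:2611.26041.

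\bibitem{Poletsky} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math. Soc., Providence, 1991, 163--171.

\bibitem{Verbitsky} I. E. Verbitsky, \emph{Estimate of the norm of a function in a Hardy space in terms of the norms of its real and imaginary parts}, Amer. Math. Soc. Transl. (2) \textbf{124} (1984), 11--15.

\bibitem{Vretblad} A. Vretblad, \emph{Spectral analysis in weighted $L^1$ spaces on $\R$}, Ark. Mat. \textbf{11} (1973), 109--138.

\end{thebibliography}
\end{document}
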